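\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathscr F}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Nonexpansive retracts of Lebesgue and Lebesgue--Bochner spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

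\begin{document}
\begin{abstract}
We determine the nonexpansive retracts, or equivalently the fixed point sets of
nonexpansive self-maps, of real, complex and Hilbert-valued $L^p$-spaces for
$1<p<\infty$, $p\neq2$. They are the closed convex sets that are stable under a
pointwise median of three functions, an operation that does not depend on $p$.
The result extends, with an additional condition on the fibers, to $L^p(\mu;X)$
for every separable, uniformly convex and uniformly smooth space $X$ that has no
contractively complemented copy of $\ell^p_2$. The latter assumption cannot be
weakened. In particular, we describe all nonexpansive retracts of $L^p(L^q)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A non-empty subset $C$ of a Banach space $Y$ is a \emph{nonexpansive retract}, or a
\emph{contractive set}, if some $1$-Lipschitz map from $Y$ to $C$ fixes every
point of $C$. In a Hilbert space these are exactly the non-empty closed convex
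sets. In other spaces they are much scarcer, and they play the role of convex
sets in the theory of nonexpansive maps and accretive operators; see
\cite{Bruck,KR}. It is therefore a basic problem to identify them in the classical
function spaces.

For linear subspaces of $L^p$ the answer is the theorem of Douglas and And\^o
\cite{Douglas,Ando,BL}, which is phrased in terms of weighted conditional
expectations. Raynaud \cite{Raynaud} settled the linear problem for Hilbert-valued
functions. Other vector-valued spaces were considered in \cite{Doust,LRG}, and
\cite{Ran} is a survey. For general subsets, Beauzamy and Maurey
\cite{BM,Beauzamy} related nonexpansive retracts to their \emph{optimal sets}.
Davis and Enflo \cite{DE} studied real $\ell^p$, where the basic examples are
half-spaces involving two coordinates, and Enflo \cite{Enflo1,Enflo2} studied real
$L^1$ and $L^p$. Later contributions include \cite{KL,CL}. To our knowledge, no
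description of the nonexpansive retracts was available for complex $L^p$, or for
the spaces $L^p(\mu;X)$ with $X$ a Hilbert space or an $L^q$-space. The purpose of
this paper is to give one. Our theorem also covers real $L^p$. That case overlaps
with \cite{DE,Enflo2}, and we make no claim of priority for it.

\subsection*{A characterisation by medians}
Let $H$ be a Hilbert space. For $x,y,z\in H$, let $m(x,y,z)$ be the point of the
segment $[x,y]$ that is nearest to $z$. If $H=\R$, this is the median of the three
numbers. We let $m$ act pointwise on functions. We prove in Corollary
\ref{cor:hilbert} that, for every measure $\mu$ and $1<p<\infty$ with $p\neq2$,
\begin{equation}\label{eq:intro}
\begin{gathered}
\text{a non-empty set $C\subseteq L^p(\mu;H)$ is a nonexpansive retract if and only if}\\
\text{it is closed and convex, and $m(x,y,z)\in C$ for all $x,y,z\in C$.}
\end{gathered}
\end{equation}
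The exponent enters this condition only through the word `closed'.

There is a sharp difference between real and complex scalars. In real $L^p(0,1)$
the increasing functions form a nonexpansive retract, so a retract with dense span
can tie together the values at different points. In complex $L^p$ this never
happens: a retract whose affine hull is dense is defined by independent convex
constraints $f(t)\in C_t$ (Corollary \ref{cor:rigid}). In general, every retract is
the product of a real scalar part and of a part cut out of a linear subspace by
pointwise constraints (Proposition \ref{prop:structure}).

\subsection*{Banach-valued functions}
In a smooth space $X$ there is a unique norm-one projection onto each line, and
we use it to define $m$. Theorem \ref{thm:main} says that \eqref{eq:intro} remains
true in $L^p(\mu;X)$, once we add the requirement that almost every fiber $C_t$ of
$C$ be a nonexpansive retract of $X$. Here $\mu$ is $\sigma$-finite, and $X$ is
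separable, uniformly convex and uniformly smooth, with no contractively
complemented subspace isometric to the two-dimensional space $\ell^p_2$. The last
condition is necessary, by Proposition \ref{prop:sharp}. The space $X$ may also
vary with the point.

\subsection*{Strategy of the proof}
We treat the set $C$ one fiber at a time, and we keep track of the measurable
sets along which two elements of $C$ can be glued.
\begin{itemize}
\item Nonexpansive retracts are the closed sets that are stable under
$p$-barycentres (Proposition \ref{prop:bar}). This is known. We thus have to
compare stability under two families of pointwise operations.
\item A closed linear subspace that is stable under either family is
\emph{local}: it is invariant under multiplication by $\1_{\{|u|>|v|\}}$ whenever
it contains $u$ and $v$. This is proved in \S\ref{s:local}.
\item Both kinds of stability pass to tangent cones and to their lineality spaces.
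Locality of the latter produces Lipschitz vector fields tangent to the convex
set. In \S\ref{s:convex} we integrate these fields, obtaining stability under $m$
and a gluing property wherever the fibers have dimension at least two.
\item In \S\ref{s:main} we recover barycentres from medians, by gluing where the
fibers have dimension at least two and by a Stone--Weierstrass argument elsewhere.
\end{itemize}

\section{Preliminaries}
We fix $p\in(1,\infty)$ with $p\neq2$. All Banach spaces are regarded as real. We
call a Banach space \emph{regular} if it is uniformly convex and uniformly smooth.

\subsection{Barycentres and nonexpansive retracts}
Let $Y$ be regular. The function $\Phi(y)\coloneqq\|y\|^p/p$ is uniformly convex on
bounded sets. Its differential $J\colon Y\to Y^*$ is uniformly continuous on
bounded sets and satisfies
\[
\la Jy,y\ra=\|y\|^p,\qquad\|Jy\|=\|y\|^{p-1},\qquad
J(ay)=|a|^{p-1}\operatorname{sgn}(a)Jy\quad\text{for }a\in\R.
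\]
Given a probability vector $\lambda\in\R^n$ and $y=(y_1,\dots,y_n)\in Y^n$, the
\emph{barycentre} $\bary_\lambda(y)$ is the unique minimiser of
$x\mapsto\sum_i\lambda_i\|x-y_i\|^p$. Equivalently, it is the unique solution $b$ of
\begin{equation}\label{eq:bar}
\sum_{i=1}^n\lambda_iJ(y_i-b)=0.
\end{equation}
By uniform convexity, every minimising sequence converges to it in norm. In
particular, $\bary_\lambda(y)$ is continuous in $(\lambda,y)$.

The next statement is essentially due to Beauzamy and Maurey \cite{BM,Beauzamy}
and to Bruck \cite{Bruck}. We include a proof, whose limiting argument is that of
Reich \cite{Reich}.

\begin{proposition}[Stability under barycentres]\label{prop:bar}
For a non-empty subset $C$ of a regular space $Y$, the following are equivalent:
\begin{itemize}
\item[i)] $C$ is a nonexpansive retract of $Y$,
\item[ii)] $C$ is the fixed point set of a nonexpansive map from $Y$ to $Y$,
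\item[iii)] $C$ is closed and contains all barycentres of its finite subsets.
\end{itemize}
Such a set is convex. If it is a linear subspace, then it is the range of a
contractive linear projection $P$ with $P^*Jy=Jy$ for all $y\in C$.
\end{proposition}
\begin{proof}
Clearly i) implies ii). A nonexpansive map that fixes $y_1,\dots,y_n$ sends
$\bary_\lambda(y)$ to another minimiser, so ii) implies iii).

Assume iii). By \eqref{eq:bar}, the barycentres of two points fill the segment
between them, so $C$ is convex. Fix $x\in Y$ and a finite set
$N=\{y_1,\dots,y_n\}\subseteq C$. By \eqref{eq:bar}, every $\lambda$ has an index
$i$ with $\lambda_i>0$ and
$\la J(y_i-\bary_\lambda(y)),x-\bary_\lambda(y)\ra\leq0$. The
Knaster--Kuratowski--Mazurkiewicz lemma thus yields $c_N\in C$ with
\begin{equation}\label{eq:kkm}
\la J(y-c_N),x-c_N\ra\leq0\quad\text{for every }y\in N.
\end{equation}
Writing $y-c_N=(y-x)+(x-c_N)$, we deduce that $\|y-c_N\|\leq\|y-x\|$ for $y\in N$.
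Let $\mathcal U$ be an ultrafilter on the finite subsets of $C$ that contains
$\{N:y\in N\}$ for each $y\in C$. The weak limit of $c_N$ along $\mathcal U$ lies
in $C$, and it is at least as close as $x$ to every point of $C$.

Such a point of $C$ exists for every point of $Y$ in place of $x$. Hence the
convex coercive function $z\mapsto\lim_{\mathcal U}\|z-c_N\|^p$ attains its minimum
over $Y$ at some $c\in C$. Since $J$ is uniformly continuous on bounded sets, we
can differentiate under the limit and get $\lim_{\mathcal U}\la J(c-c_N),c-x\ra=0$.
Adding \eqref{eq:kkm} with $y=c$ gives $\lim_{\mathcal U}\|c-c_N\|^p=0$. Therefore
$Rx\coloneqq c$ satisfies
\begin{equation}\label{eq:vi}
\la J(y-Rx),x-Rx\ra\leq0\quad\text{for every }y\in C.
\end{equation}
This forces $Rx=x$ for $x\in C$. Adding the inequalities for $x$ and $x'$, tested
with $Rx'$ and $Rx$ respectively, we obtain
$\|Rx-Rx'\|^p\leq\la J(Rx-Rx'),x-x'\ra$. Thus $R$ is a nonexpansive retraction.

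If $C$ is a subspace, then \eqref{eq:vi} says that $\la Jy,x-Rx\ra=0$ for all
$y\in C$. This condition determines $Rx\in C$ uniquely, so $R$ is linear and
$R^*Jy=Jy$.
\end{proof}

\subsection{Tangent cones}
Let $C$ be a non-empty closed convex subset of a regular space $Y$. Its
\emph{tangent cone} $T_cC$ at $c\in C$ is the closure of the increasing union
$\bigcup_{s>0}s(C-c)$. By a \emph{cone} we mean a closed convex cone $K$ with
vertex $0$, and $\lin K\coloneqq K\cap(-K)$ is its \emph{lineality space}. We will
use the following elementary facts.
\begin{itemize}
\item[a)] If $w\in T_cC$, then $\dist(c+sw,C)=o(s)$ as $s\searrow0$.
\item[b)] $C=\bigcap_{c\in C}(c+T_cC)$. Indeed, if $x\notin C$ and $c$ is the point
of $C$ nearest to $x$, then $J(x-c)$ is non-positive on $T_cC$ and positive at $x-c$.
\item[c)] If $K$ is a cone and $u\in K$, then $T_uK$ is the closure of $K+\R u$.
Hence $\lin T_uK$ contains $\lin K$, and it contains $u_1,\dots,u_n$ whenever
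$u=u_1+\dots+u_n$ with $u_i\in K$.
\item[d)] Let $\omega\colon Y^n\to Y$ be continuous and satisfy
$\omega(ay_1+b,\dots,ay_n+b)=a\,\omega(y)+b$ for $a\in\R$ and $b\in Y$. If $C$ is
stable under $\omega$, then so are its tangent cones. If a cone is stable under
$\omega$, then so is its lineality space.
\end{itemize}
We also need the invariance principle of Nagumo and Brezis \cite{Brezis}.

\begin{lemma}[Invariance]\label{lem:flow}
Let $C\subseteq Y$ be closed and convex.
\begin{itemize}
\item[i)] Let $F\colon Y\to Y$ be Lipschitz, with $F(c)\in T_cC$ for all $c\in C$.
Then every solution $\gamma\colon[0,\infty)\to Y$ of $\gamma'=F(\gamma)$ with
$\gamma(0)\in C$ stays in $C$.
\item[ii)] Let $\Pi\colon Y\to Y$ be Lipschitz and \emph{sunny}, meaning that
$\Pi(\Pi y+\sigma(y-\Pi y))=\Pi y$ for $y\in Y$ and $\sigma\in[0,1]$. If
$\Pi c-c\in T_cC$ for all $c\in C$, then $\Pi(C)\subseteq C$.
\end{itemize}
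\end{lemma}
\begin{proof}
Let $d(s)\coloneqq\dist(\gamma(s),C)$, and let $c\in C$ be nearest to $\gamma(s)$.
As $\delta\searrow0$, item a) gives
\[
d(s+\delta)\leq\|\gamma(s+\delta)-c-\delta F(c)\|+o(\delta)
\leq d(s)+\delta\operatorname{Lip}(F)\,d(s)+o(\delta).
\]
Gr\"onwall's lemma yields i). For ii), apply i) to $F=\Pi-\mathrm{id}$ and
$\gamma(s)=\Pi c+e^{-s}(c-\Pi c)$, and let $s\to\infty$.
\end{proof}

\subsection{Banach bundles and the pointwise median}\label{ss:bundle}
Let $(\Omega,\Sigma,\mu)$ be a complete $\sigma$-finite measure space and
$(\B,|\cdot|)$ a separable Banach space. Following Di Marino, Lu\v ci\'c and
Pasqualetto \cite{DLP}, a \emph{separable Banach bundle} is a family
$(X_t)_{t\in\Omega}$ of closed subspaces of $\B$ such that
$\{t:X_t\cap U\neq\emptyset\}\in\Sigma$ for every open $U\subseteq\B$. Every
countably generated normed $L^0(\mu)$-module is the module of sections of such a
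bundle \cite[Theorem 4.13]{DLP}. From now on we put
\[
Z\coloneqq\big\{u\in L^p(\mu;\B)\;\big|\;u(t)\in X_t\text{ for a.e.\ }t\big\},
\]
and we assume that \emph{$Z$ and all the spaces $X_t$ are regular}. The main
example is $Z=L^p(\mu;X)$ with $X$ separable and regular, which is regular by Day's
theorem \cite{Day} and duality. Relations between measurable sets or functions are
understood up to null sets, and a quotient is declared to be $0$ where its
denominator vanishes.

The differential of $\Phi$ on $Z$ is given by
$\la Ju,v\ra=\int\la Ju(t),v(t)\ra\,\d\mu(t)$. By \cite[Proposition 4.4]{DLP},
there are countably many measurable sections whose values are dense in each
$X_t$. After multiplication by positive functions they become elements $s_j$ of
$Z$. Testing against $\1_Bs_j$ for $B\in\Sigma$, we see that
\begin{equation}\label{eq:test}
\sum_{i=1}^na_iJu_i=0\text{ in }Z^*\quad\Longleftrightarrow\quad
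\sum_{i=1}^na_iJu_i(t)=0\text{ in }X_t^*\text{ for a.e.\ }t.
\end{equation}
In view of \eqref{eq:bar}, barycentres in $Z$ are computed pointwise.

Every non-empty $C\subseteq Z$ has \emph{fibers}, in the sense familiar from
\cite{HU}. Namely, there is a sequence $(c_j)_j\subseteq C$ such that the closed sets
\begin{equation}\label{eq:fiber}
C_t\coloneqq\overline{\{c_j(t):j\in\N\}}
\end{equation}
satisfy $c(t)\in C_t$ a.e.\ for each $c\in C$. Indeed, it suffices that $(c_j)_j$
realise the essential infimum of $\{|x-c(\cdot)|:c\in C\}$ for every $x$ in a
countable dense subset of $\B$. The fibers are unique up to a null set of points
$t$, and almost all of them are convex if $C$ is convex.

For $k,u\in X_t$ set $\pi_k(u)\coloneqq\la Jk,u\ra/|k|^p$. If $k\neq0$, then
\begin{equation}\label{eq:pi}
\pi_k(u)=\frac{\d}{\d s}\log|k+su|\,\Big|_{s=0},
\end{equation}
and $u\mapsto\pi_k(u)k$ is the norm-one projection onto $\R k$.

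\begin{definition}[Median]
For $x,y,z\in X_t$ we define
\[
m(x,y,z)\coloneqq x+\theta\,(y-x),\qquad
\theta\coloneqq\max\big\{0,\min\{1,\pi_{y-x}(z-x)\}\big\}.
\]
For $x,y,z\in Z$ we define $m(x,y,z)\in Z$ pointwise. A set $C\subseteq Z$ is
\emph{median-stable} if $m(C\times C\times C)\subseteq C$.
\end{definition}

In a Hilbert space this is the operation of the introduction. If $x,y,z$ are
collinear, then $m(x,y,z)$ is the middle one, so it is symmetric in the three
points. The map $z\mapsto m(x,y,z)$ is sunny and $1$-Lipschitz, both on $X_t$ and on
$Z$. Moreover, $m$ is continuous on $X_t^3$ and $|m(x,y,z)|\leq|x|+|y|$, so $m$ is
continuous on $Z^3$ by dominated convergence. Item d) above applies to $m$ and to
each $\bary_\lambda$.

\subsection{Two \texorpdfstring{$\sigma$}{sigma}-algebras}
For a non-empty closed convex set $C\subseteq Z$ we let
\[
\Sigma(C)\coloneqq\big\{B\in\Sigma\;\big|\;\1_Bx+\1_{B^c}y\in C
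\text{ for all }x,y\in C\big\},
\]
and we say that the members of $\Sigma(C)$ \emph{split} $C$. This family is stable
under complements, finite intersections and monotone limits, so it is a
$\sigma$-algebra. Dominated convergence gives the following \emph{gluing rules}.
\begin{itemize}
\item If $(B_j)_j\subseteq\Sigma(C)$ is a partition of $\Omega$, $(x_j)_j\subseteq C$
and $x=\sum_j\1_{B_j}x_j$ belongs to $Z$, then $x\in C$.
\item If $x,y\in C$ and $\theta\colon\Omega\to[0,1]$ is $\Sigma(C)$-measurable, then
$x+\theta(y-x)\in C$.
\item If $L$ is a closed subspace, $w\in L$, $f$ is $\Sigma(L)$-measurable and
$fw\in Z$, then $fw\in L$.
\end{itemize}
For a linear subspace $V\subseteq Z$, let $\G(V)$ be the $\sigma$-algebra generated
by the null sets and by the sets $\{|u|>|v|\}$ with $u,v\in V$. For $k,u\in Z$ we put
\[
r_k(u)\coloneqq u-\pi_k(u)k,\qquad b_k(u)\coloneqq\frac{|r_k(u)|}{|k|}.
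\]
Thus $r_k$ is linear, $|r_k(u)|\leq2|u|$, and $\{b_k(u)>0\}$ is the set where $k$
and $u$ are linearly independent.

\begin{lemma}\label{lem:G}
Let $V\subseteq Z$ be a linear subspace. Then:
\begin{itemize}
\item[i)] There is a non-negative $h\in L^p(\mu)$ such that every $u\in\overline V$
vanishes on $\{h=0\}$ and $|u|/h$ is $\G(V)$-measurable. In particular,
$\G(\overline V)=\G(V)$.
\item[ii)] The functions $\pi_k(u)$ and $b_k(u)$ are $\G(V)$-measurable for all $k,u\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k,u\in V$, the set $\{k\neq0\}$ and the function $|u|/|k|$ are
$\G(V)$-measurable. Choose $u_n\in V$ with $\|u_n\|\leq2^{-n}$ whose supports cover
the essential union of the supports of the elements of $V$. Then
$h\coloneqq\sum_n|u_n|$ satisfies i) for $u\in V$, and hence for $u\in\overline V$,
by passing to a.e.\ convergent subsequences. The measurability of $\pi_k(u)$
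follows from \eqref{eq:pi}. That of $b_k(u)$ follows by approximating $\pi_k(u)$
with simple functions.
\end{proof}

\section{Local subspaces}\label{s:local}
This section contains the linear part of the argument. We show that two different
assumptions on a subspace lead to the following property.

\begin{definition}[Local subspace]
A closed subspace $L\subseteq Z$ is \emph{local} if $\G(L)\subseteq\Sigma(L)$.
\end{definition}

\subsection{Exact operators}
Let $L$ be a regular space. We say that a bounded operator $A$ on $L$ is
\emph{exact} if $v\mapsto\la Je,Av\ra$ is the differential at $e$ of a function
$\phi_A$, for every $e\in L$. We normalise by $\phi_A(0)=0$, so that
$\phi_A(e)=\la Je,Ae\ra/p$. Exactness is then equivalent to
\begin{equation}\label{eq:exact}
\Big\la\int_0^1J(u+sv)\,\d s,\,Av\Big\ra
=\frac{\la J(u+v),A(u+v)\ra-\la Ju,Au\ra}p\quad\text{for all }u,v\in L.
\end{equation}
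Hence exact operators form a linear space, which is closed in the weak operator
topology and contains the identity $I$. In the language of \cite{Behrends}, the
next lemma places certain exact operators in the closed span of the
$L^p$-projections of $L$.

\begin{lemma}[Spectral decomposition]\label{lem:spectral}
Let $A$ be exact, and suppose that $\phi_A$ and $\Phi-\phi_A$ are convex. Then there
are exact projections $E_{j,n}$ such that $\frac1n\sum_{j=1}^nE_{j,n}\to A$ in norm.
\end{lemma}
\begin{proof}
\textsc{Step 1.} Let $f$ be a real polynomial. We claim that $f(A)$ is exact, and
that $\phi_{f(A)}$ is convex if $f\geq0$ on $[0,1]$.

Fix $u,v\in L$ and a large integer $d$. Let $U$ be the span of the vectors
$A^ju,A^jv$ with $0\leq j\leq d$, and put $W\coloneqq U+AU$. Let $\Phi^\eps$ and
$\phi^\eps$ be the convolutions of $\Phi|_W$ and $\phi_A|_W$ with the same
non-negative mollifier on the finite-dimensional space $W$. Then
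$\partial_w\phi^\eps=\partial_{Aw}\Phi^\eps$ for $w\in U$. Consequently, the Hessian
$Q$ of $\Phi^\eps$ at any point satisfies
\[
Q(Aw,w')=Q(w,Aw'),\qquad 0\leq Q(Aw,w)\leq Q(w,w)\qquad\text{for }w,w'\in U.
\]
It follows that $Q(f(A)u,v)=Q(u,f(A)v)$. This means that the $1$-form
\[
\partial_{f(A)u}\Phi^\eps(su+s'v)\,\d s+\partial_{f(A)v}\Phi^\eps(su+s'v)\,\d s'
\]
on $\R^2$ is closed. Integrating it around the triangle with vertices
$(0,0),(1,0),(1,1)$ and letting $\eps\searrow0$, we obtain \eqref{eq:exact} for $f(A)$.

Suppose that $f\geq0$ on $[0,1]$. By the Markov--Luk\'acs theorem and the identities
$1=\tau+(1-\tau)$ and $\tau(1-\tau)=\tau(1-\tau)^2+(1-\tau)\tau^2$, the polynomial
$f$ is a finite sum of terms $\tau q(\tau)^2$ and $(1-\tau)q(\tau)^2$. These terms
contribute $Q(Aq(A)v,q(A)v)$ and $Q((I-A)q(A)v,q(A)v)$ to $Q(f(A)v,v)$, which is
therefore non-negative. Letting $\eps\searrow0$, we find that
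$s\mapsto\la J(u+sv),f(A)v\ra$ is non-decreasing. The claim is proved.

\textsc{Step 2.} Let $0\leq f\leq1$ on $[0,1]$. The functions $\phi_{f(A)}$ and
$\Phi-\phi_{f(A)}$ are convex and vanish at $0$ together with their differentials.
Hence $0\leq\phi_{f(A)}\leq\Phi$. For unit vectors $e,v$, convexity gives
\[
\la Je,f(A)v\ra\leq\phi_{f(A)}(e+v)-\phi_{f(A)}(e)\leq2^p/p.
\]
Taking $e$ parallel to $f(A)v$, we get $\|f(A)\|\leq2^p/p$. Thus $f\mapsto f(A)$
extends to a bounded algebra homomorphism on $C([0,1])$.

For $\xi\in L^*$ and $e\in L$, let $\nu_{\xi,e}$ be the measure on $[0,1]$ that
represents $f\mapsto\la\xi,f(A)e\ra$. Since $L$ is reflexive, the formula
$\la\xi,f(A)e\ra=\int f\,\d\nu_{\xi,e}$ defines a bounded operator $f(A)$ for each
bounded Borel function $f$. Bounded pointwise convergence of functions gives weak
operator convergence. By a monotone class argument, the extension is
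multiplicative and takes values in the exact operators. The projections
$E_{j,n}\coloneqq\1_{[j/n,1]}(A)$ have the required property.
\end{proof}

\subsection{Contractively complemented subspaces}
We now introduce the assumption on the fibers:
\begin{equation}\label{eq:star}\tag{$\star$}
\text{for a.e.\ $t$, no contractively complemented subspace of $X_t$ is isometric to $\ell^p_2$.}
\end{equation}
It holds for Hilbert spaces of any dimension. For those spaces the following
proposition is a consequence of the results of And\^o \cite{Ando} and Raynaud
\cite{Raynaud}.

\begin{proposition}\label{prop:linear}
Assume \eqref{eq:star}. If a subspace $L\subseteq Z$ is a nonexpansive retract,
then it is local.
\end{proposition}
\begin{proof}
Let $P$ be the projection onto $L$ given by Proposition \ref{prop:bar}.

\textsc{Step 1.} We show that every exact projection $E$ on $L$ is the
multiplication by $\1_B$ for some $B\in\Sigma(L)$. The function $\phi_E$ is constant
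along $\ker E$, so $\phi_E(e)=\phi_E(Ee)=\Phi(Ee)$. Differentiating, we get
$\la Je,Ev\ra=\la JEe,Ev\ra$ for $e,v\in L$, and the same holds for $I-E$. Let
$e_1\in EL$ and $e_2\in(I-E)L$. It follows that $J(e_1+e_2)$ and $Je_1+Je_2$ agree on
$L$. Both are fixed by $P^*$, so they agree on $Z$.

We apply this to rational multiples of $e_1$ and $e_2$, and use \eqref{eq:test} and
continuity. For a.e.\ $t$, the vectors $\xi=e_1(t)$ and $\eta=e_2(t)$ then satisfy
\begin{equation}\label{eq:Jadd}
J(\alpha\xi+\beta\eta)=J(\alpha\xi)+J(\beta\eta)\quad\text{for all }\alpha,\beta\in\R.
\end{equation}
In particular, $(\alpha,\beta)\mapsto|\alpha\xi+\beta\eta|^p$ is smooth for
$\alpha,\beta>0$. Equating its mixed derivatives, we find
$\beta^{p-2}\la J\eta,\xi\ra=\alpha^{p-2}\la J\xi,\eta\ra$. Since $p\neq2$, both
pairings vanish. Then \eqref{eq:Jadd} gives
$|\alpha\xi+\beta\eta|^p=|\alpha|^p|\xi|^p+|\beta|^p|\eta|^p$.

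If $\xi$ and $\eta$ are both non-zero, they thus span a copy of $\ell^p_2$. The map
$\Pi x\coloneqq\pi_\xi(x)\xi+\pi_\eta(x)\eta$ is a projection onto this copy. It is
contractive, because \eqref{eq:Jadd} yields $|\Pi x|^p=\la J\Pi x,x\ra$. By
\eqref{eq:star}, we conclude that $e_1$ and $e_2$ have disjoint supports. It remains
to take for $B$ the essential union of the supports of the elements of $EL$.

\textsc{Step 2.} Let $u,v\in L$ and $B\coloneqq\{|u|>|v|\}$. We find
$G\in\Sigma(L)$ such that
\begin{equation}\label{eq:sandwich}
\{|u|>|v|\}\subseteq G\subseteq\{|u|\geq|v|\}.
\end{equation}
The operator $Aw\coloneqq P(\1_Bw)$ on $L$ satisfies $\la Je,Aw\ra=\la Je,\1_Bw\ra$.
So it is exact, with $\phi_A(e)=\Phi(\1_Be)$ and $(\Phi-\phi_A)(e)=\Phi(\1_{B^c}e)$.
By Lemma \ref{lem:spectral} and Step 1, $A$ is a norm limit of multiplications by
$\Sigma(L)$-measurable functions $g_n\colon\Omega\to[0,1]$. In particular,
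$\int g_n|e|^p\,\d\mu\to\la Je,Ae\ra=\int_B|e|^p\,\d\mu$ for $e\in L$, whence
\[
\int(\1_B-g_n)\big(|u|^p-|v|^p\big)\,\d\mu\longrightarrow0.
\]
The integrands are non-negative. Along a subsequence, we thus have $g_n\to\1_B$
a.e.\ on $\{|u|\neq|v|\}$. The set $G\coloneqq\{\liminf_ng_n>1/2\}$ satisfies
\eqref{eq:sandwich}.

\textsc{Step 3.} Let $u,w\in L$, and let $G_n$ be given by Step 2 for the pair
$(nu,w)$. Then $\1_{G_n}w\to\1_{\{u\neq0\}}w$ in $Z$. Hence $\{u\neq0\}\in\Sigma(L)$.
Finally, if $G_n'$ is given by Step 2 for the pair $(u,(1+1/n)v)$, then
$\{|u|>|v|\}=\{u\neq0\}\cap\bigcup_nG_n'\in\Sigma(L)$.
\end{proof}

\subsection{Median-stable subspaces}
The next result does not use \eqref{eq:star}.

\begin{proposition}\label{prop:medlocal}
Every closed median-stable subspace $L\subseteq Z$ is local.
\end{proposition}
\begin{proof}
Let $k,w\in L$ and $w_n\coloneqq m(0,w+nk,w-nk)\in L$. On $\{k=0\}$ we have $w_n=w$.
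Where $k\neq0$ and $n|k|\geq3|w|$, we have
$\pi_{w+nk}(w-nk)=2\pi_{w+nk}(w)-1\leq0$, so $w_n=0$. Elsewhere
$|w_n|\leq|w+nk|\leq4|w|$. Thus $w_n\to\1_{\{k=0\}}w$ in $Z$, and the support of
every element of $L$ belongs to $\Sigma(L)$.

For $k,u\in L$ we have $m(0,nk,u)\to\pi_k(u)^+k$ in $Z$. Hence $\pi_k(u)^+k$ and
$r_k(u)$ belong to $L$. Replacing $u$ by $u-ak$ and taking supports, we get
$\{k\neq0,\ \pi_k(u)>a\}\in\Sigma(L)$ for all $a\in\R$. So $\pi_k(u)$ is
$\Sigma(L)$-measurable.

The sets $\{k\neq0,\ r_k(u)=0\}$ and $\{k\neq0,\ r_k(u)\neq0\}$ belong to
$\Sigma(L)$. On the first one, $|u|/|k|=|\pi_k(u)|$. On the second one, the segment
$[k,u]$ avoids the origin, and \eqref{eq:pi} gives
\[
\log\frac{|u|}{|k|}=\int_0^1\pi_{k+s(u-k)}(u-k)\,\d s.
\]
The integral is a pointwise limit of $\Sigma(L)$-measurable Riemann sums. Therefore
$|u|/|k|$ is $\Sigma(L)$-measurable, and $\{|u|>|k|\}\in\Sigma(L)$.
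\end{proof}

\section{From subspaces to convex sets}\label{s:convex}
We now transfer the information obtained for subspaces to convex sets. The
following notion allows us to treat retracts and median-stable sets together.

\begin{definition}[Admissible family]
A family $\F$ of non-empty closed convex subsets of $Z$ is \emph{admissible} if it
contains the tangent cones of its members, and $\lin K$ is local for every cone $K\in\F$.
\end{definition}

By item d) and Proposition \ref{prop:medlocal}, the non-empty closed convex
median-stable sets form an admissible family. Under \eqref{eq:star} the
nonexpansive retracts form one as well, by item d) and Propositions \ref{prop:bar}
and \ref{prop:linear}. In this section $\F$ is any admissible family.

Given $C\in\F$, let $V$ be the linear span of $C-C$ and put $\G\coloneqq\G(V)$. Let
$\Omega_2$ be the essential union of the sets $\{b_u(v)>0\}$ with $u,v\in V$, and
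let $\Omega_1\coloneqq\Omega\setminus\Omega_2$. Thus $\Omega_2\in\G$ is the set of
points where $C_t$ is not contained in a line. On $\Omega_1$, any two elements of
$\overline V$ are pointwise linearly dependent. The closed span of each tangent cone
of $C$ is $\overline V$. Hence \emph{$\G$, $\Omega_1$ and $\Omega_2$ do not change
when we pass to a tangent cone}.

\subsection{Splitting}
The next lemma is the main step of the paper.

\begin{lemma}\label{lem:core}
Let $K\in\F$ be a cone and $k\in L\coloneqq\lin K$. Then $\1_{B\cap\Omega_2}k\in L$
for every $B\in\G$.
\end{lemma}
\begin{proof}
We write $r=r_k$, $b=b_k$ and $S\coloneqq\{k\neq0\}\in\Sigma(L)$. For $u\in K$, the
subspace $L_u\coloneqq\lin T_uK$ is local and contains $k$ and $u$. By Lemma
\ref{lem:G}, the function $b(u)$ is $\Sigma(L_u)$-measurable and $r(u)\in L_u$.
Notice also that
\begin{equation}\label{eq:blip}
|b(u)-b(u')|\,|k|\leq2|u-u'|\quad\text{for all }u,u'\in Z.
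\end{equation}

\textsc{Step 1.} We claim that $b(v)$ is $\Sigma(L)$-measurable for every $v\in K$.
Consider the vector field
\[
F(u)\coloneqq\frac{b(u)}{1+b(u)}\,k.
\]
It is Lipschitz on $Z$ by \eqref{eq:blip}, and $\pm F(u)\in L_u\subseteq T_uK$ for
$u\in K$. Adding a pointwise multiple of $k$ to $u$ does not change $b(u)$. So the
integral curves of $\pm F$ starting at $v$ are $s\mapsto v\pm sF(v)$. They stay in
$K$ by Lemma \ref{lem:flow}. Dividing by $s$ and letting $s\to\infty$, we get
$F(v)\in L$. Since $L$ is local, $\pi_k(F(v))=b(v)/(1+b(v))$ is
$\Sigma(L)$-measurable. The claim follows.

\textsc{Step 2.} Let $B=\{|x|>|y|\}$ with $x,y\in V=K-K$. Write $x=x_1-x_2$ and
$y=y_1-y_2$ with $x_i,y_i\in K$. Fix $w\in K$ and put
\[
v_i\coloneqq x_1+x_2+y_1+y_2+iw\quad\text{for }i=1,2.
\]
Let $v$ be either $v_1$ or $v_2$. By item c) we have $x,y\in L_v$, so
$B\in\Sigma(L_v)$ and $\1_Br(v)\in L_v\subseteq T_vK$. By item a) there are
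$z_s\in K$ with $\|z_s-v-s\1_Br(v)\|=o(s)$. Since $b(v+s\1_Br(v))=(1+s\1_B)b(v)$, it
follows from \eqref{eq:blip} that
\[
\frac{b(z_s)-b(v)}s\,|k|\longrightarrow\1_B\,b(v)\,|k|
\quad\text{in }L^p(\mu)\text{ as }s\searrow0.
\]
Passing to an a.e.\ convergent sequence and using Step 1, we deduce that
$\1_Bb(v)$ is $\Sigma(L)$-measurable. Thus $B\cap\{b(v_i)>0\}\in\Sigma(L)$ for $i=1,2$.

Now $r(w)=r(v_2)-r(v_1)$, so $\{b(w)>0\}\subseteq\{b(v_1)>0\}\cup\{b(v_2)>0\}$.
Moreover, $\{b(w)>0\}\in\Sigma(L)$ by Step 1. Hence $B\cap\{b(w)>0\}\in\Sigma(L)$ for
every $w\in K$.

\textsc{Step 3.} The essential union of the sets $\{b(w)>0\}$ with $w\in K$ is
$S\cap\Omega_2$. Indeed, it is contained in $S\cap\Omega_2$, and on the rest of $S$
every element of $K-K$ is a pointwise multiple of $k$. An essential union is
attained by a countable subfamily. So $S\cap\Omega_2\in\Sigma(L)$, and
$B\cap S\cap\Omega_2\in\Sigma(L)$ for all sets $B$ as in Step 2. These sets generate
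$\G$, so the same holds for every $B\in\G$. The statement follows.
\end{proof}

\begin{proposition}[Splitting]\label{prop:split}
Let $C\in\F$. Then every $B\in\G$ with $B\subseteq\Omega_2$ splits $C$. In
particular, $\Omega_1$ and $\Omega_2$ split $C$.
\end{proposition}
\begin{proof}
Let $c\in C$ and $T\coloneqq T_cC$. For every $k\in T$, Lemma \ref{lem:core} applied
to the cone $T_kT$ shows that $\1_Bk$ and $\1_{B^c}k$ belong to $\lin T_kT$. We can
thus apply Lemma \ref{lem:flow} ii) to $T$ and to the multiplications by $\1_B$ and
by $\1_{B^c}$. We obtain $\1_BT\subseteq T$ and $\1_{B^c}T\subseteq T$. For
$x,y\in C$ it follows that
\[
\1_Bx+\1_{B^c}y-c=\1_B(x-c)+\1_{B^c}(y-c)\in T_cC.
\]
Since $c$ is arbitrary, item b) gives $\1_Bx+\1_{B^c}y\in C$.
\end{proof}

\subsection{Stability under the median}
\begin{proposition}\label{prop:stable}
Every $C\in\F$ is median-stable.
\end{proposition}
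\begin{proof}
We apply Lemma \ref{lem:flow} ii) three times. All the maps $\Pi$ below are sunny
and $1$-Lipschitz.

\textsc{Step 1.} Let $K\in\F$ be a cone, $k\in\lin K$ and
$\Pi u\coloneqq m(0,k,u)$. For $u\in K$, the local subspace $\lin T_uK$ contains $k$
and $u$. Hence it contains $\Pi u$, which is $k$ times a bounded function of
$\pi_k(u)$. So $\Pi u-u\in T_uK$, and we conclude that $m(0,k,u)\in K$ for all $u\in K$.

\textsc{Step 2.} Let $T$ be a tangent cone of $C$, let $v\in T$, and put
$\Pi k\coloneqq\1_{\Omega_1}m(0,v,k)+\1_{\Omega_2}k$. For $k\in T$, the points $0,v,k$
are collinear on $\Omega_1$, so
\[
\Pi k-k=\1_{\Omega_1}\big(m(0,k,v)-k\big).
\]
By Step 1 applied to $T_kT$, we have $m(0,k,v)-k\in T_kT$. Since $\Omega_1$ splits
this cone, $\Pi k-k\in T_kT$. Thus $\Pi(T)\subseteq T$. As $\Omega_1$ splits $T$, we
obtain $\1_{\Omega_1}m(0,v,k)\in T$ for all $v,k\in T$.

\textsc{Step 3.} Let $x,y\in C$ and
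$\Pi z\coloneqq\1_{\Omega_1}m(x,y,z)+\1_{\Omega_2}z$. For $z\in C$, collinearity and
Step 2 give
\[
\Pi z-z=\1_{\Omega_1}m(0,x-z,y-z)\in T_zC.
\]
Hence $\Pi z\in C$. On the other hand, $m(x,y,z)=x+\theta(y-x)$, where $\theta$ is
$\G$-measurable by Lemma \ref{lem:G}. By Proposition \ref{prop:split}, the function
$\1_{\Omega_2}\theta$ is $\Sigma(C)$-measurable, so $x+\1_{\Omega_2}\theta(y-x)\in C$.
Gluing this element on $\Omega_2$ with $\Pi z$ on $\Omega_1$, we get $m(x,y,z)\in C$.
\end{proof}

\section{The characterisation of nonexpansive retracts}\label{s:main}
In \S\ref{ss:structure} we describe median-stable sets. We prove the main theorem
in \S\ref{ss:main} and draw its consequences in \S\ref{ss:cons}.

\subsection{Structure of median-stable sets}\label{ss:structure}
After a translation, we may assume that our sets contain the origin.

\begin{proposition}[Structure]\label{prop:structure}
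Let $C\subseteq Z$ be closed, convex and median-stable, with $0\in C$. Let $V$,
$\Omega_1$ and $\Omega_2$ be as in \S\ref{s:convex}. Then
$C=\1_{\Omega_1}C+\1_{\Omega_2}C$, and the following hold.
\begin{itemize}
\item[i)] There are a measurable section $e$ with $|e|\in\{0,1\}$ and a closed
convex median-stable set $D\subseteq L^p(\mu;\R)$ such that
$\1_{\Omega_1}C=\{ge:g\in D\}$.
\item[ii)] $\1_{\Omega_2}C=\big\{f\in\1_{\Omega_2}\overline V:f(t)\in C_t
\text{ for a.e.\ }t\big\}$.
\end{itemize}
\end{proposition}
\begin{proof}
The first assertion follows from Proposition \ref{prop:split}. In particular,
$\1_{\Omega_1}C$ and $\1_{\Omega_2}C$ are closed subsets of $C$. Let $(c_j)_j$ be as
in \eqref{eq:fiber}. For $t\in\Omega_1$ set $e(t)\coloneqq c_j(t)/|c_j(t)|$, where $j$
is the first index with $c_j(t)\neq0$. Set $e(t)\coloneqq0$ if there is no such
index or if $t\in\Omega_2$. Every element of $\1_{\Omega_1}C$ is of the form $ge$ with
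$g$ vanishing on $\{e=0\}$. On such functions, $g\mapsto ge$ is a linear isometry
that commutes with $m$. This proves i).

In ii), the inclusion $\subseteq$ is clear. Let $f$ belong to the right-hand side.
Then $f\in\overline V$, because $\1_{\Omega_2}C\subseteq C$. Let $h$ be as in Lemma
\ref{lem:G}. The functions $|f-c_j|/h$ are $\G$-measurable, and their infimum
vanishes on $\Omega_2$. Given $\eps>0$, we can therefore partition $\Omega_2$ into
sets $B_j\in\G$ on which $|f-c_j|\leq\eps h$. By Proposition \ref{prop:split} and
gluing, $\sum_j\1_{B_j}c_j\in\1_{\Omega_2}C$. This element is within $\eps\|h\|_{L^p}$
of $f$, so $f\in\1_{\Omega_2}C$.
\end{proof}

To handle the scalar part we use an approximation lemma. Its induction is the
majority argument of Baker and Pixley \cite{BP}.

\begin{lemma}[Barycentres from medians]\label{lem:SW}
Let $\mathcal D$ be the smallest family of functions from $\R^n$ to $\R$ that
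contains the coordinates and is stable under convex combinations and medians. Let
$M\coloneqq\bary_\lambda\colon\R^n\to\R$. Then for every $\eps>0$ there is
$g\in\mathcal D$ such that $|g(\xi)-M(\xi)|\leq\eps\max_i|\xi_i|$ for all $\xi\in\R^n$.
\end{lemma}
\begin{proof}
All the functions involved are continuous and positively homogeneous. So it
suffices to approximate $M$ on the compact set $\mathbb S\coloneqq\{\max_i|\xi_i|=1\}$.

By \eqref{eq:bar}, $M$ is non-decreasing in each variable. Let $\xi,\eta\in\R^n$. If
$\alpha\xi_i+\beta\eta_i\leq\gamma$ for all $i$, then
\[
\alpha M(\xi)=M\big((\alpha\xi_i)_i\big)\leq M\big((\gamma-\beta\eta_i)_i\big)
=\gamma-\beta M(\eta).
\]
Hence $(M(\xi),M(\eta))$ lies in the convex hull of the points $(\xi_i,\eta_i)$. In
other words, some convex combination of the coordinates agrees with $M$ at both
$\xi$ and $\eta$.

Call $U\subseteq\mathbb S$ \emph{good} if $|g-M|<\eps$ on $U$ for some
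$g\in\mathcal D$. The sets $U\times U$ with $U$ good and relatively open cover
$\mathbb S\times\mathbb S$. By the Lebesgue number lemma, there is a finite cover
$U_1,\dots,U_N$ of $\mathbb S$ such that all unions $U_i\cup U_j$ are good. Suppose
that $l\geq3$ and that all unions of $l-1$ members of the cover are good. Given $l$
members, omit in turn the first, the second and the third, and choose corresponding
functions $g_1,g_2,g_3\in\mathcal D$. At each point of the union of the $l$ sets, at
least two of these functions are within $\eps$ of $M$. The same is then true of
their median. By induction, $\mathbb S$ is good.
\end{proof}

\subsection{The main theorem}\label{ss:main}
\begin{theorem}[Nonexpansive retracts]\label{thm:main}
Let $1<p<\infty$ with $p\neq2$. Let $Z$ be as in \S\ref{ss:bundle}, and assume
\eqref{eq:star}. For a non-empty set $C\subseteq Z$ the following are equivalent:
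\begin{itemize}
\item[i)] $C$ is a nonexpansive retract of $Z$,
\item[ii)] $C$ is closed, convex and median-stable, and $C_t$ is a nonexpansive
retract of $X_t$ for a.e.\ $t$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $(c_j)_j$ be as in \eqref{eq:fiber}.

\textsc{Necessity.} Assume i). Then $C$ is closed and convex by Proposition
\ref{prop:bar}, and median-stable by Proposition \ref{prop:stable}. Barycentres in
$Z$ are computed pointwise. So for a.e.\ $t$, the set $C_t$ contains all barycentres
with rational weights of finitely many points $c_j(t)$. By continuity, $C_t$ is
stable under all barycentres. Proposition \ref{prop:bar} shows that it is a
nonexpansive retract of $X_t$.

\textsc{Sufficiency.} Assume ii) and, without loss of generality, that $0\in C$.
Let $y_1,\dots,y_n\in C$ and $b\coloneqq\bary_\lambda(y)$. By Propositions
\ref{prop:bar} and \ref{prop:structure}, it suffices to show that
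$\1_{\Omega_1}b\in\1_{\Omega_1}C$ and $\1_{\Omega_2}b\in\1_{\Omega_2}C$.

Write $\1_{\Omega_1}y_i=\xi_ie$ with $\xi_i\in D$. By \eqref{eq:bar} we have
$\1_{\Omega_1}b=M(\xi_1,\dots,\xi_n)e$. The set $D$ contains $g(\xi_1,\dots,\xi_n)$ for
every $g\in\mathcal D$, and it is closed. Lemma \ref{lem:SW} thus gives
$M(\xi_1,\dots,\xi_n)\in D$, as required.

For $f\in Z$ put $\Psi(f)\coloneqq\sum_i\lambda_i|f-y_i|^p$. Let $h$ be as in Lemma
\ref{lem:G}. The functions $\Psi(c_j)/h^p$ are $\G$-measurable. Since $C_t$ is a
nonexpansive retract, $b(t)\in C_t$ for a.e.\ $t$, and so $\inf_j\Psi(c_j)=\Psi(b)$.
Given $\eps>0$, we can therefore partition $\Omega_2$ into sets $B_j\in\G$ on which
$\Psi(c_j)\leq\Psi(b)+\eps h^p$. The section $f_\eps\coloneqq\sum_j\1_{B_j}c_j$ satisfies
\[
\int_{\Omega_2}\Psi(f_\eps)\,\d\mu\leq\int_{\Omega_2}\Psi(b)\,\d\mu+\eps\int h^p\,\d\mu.
\]
In particular $f_\eps\in Z$, so $f_\eps\in\1_{\Omega_2}C$ by Proposition
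\ref{prop:split} and gluing. The inequality also shows that, as $\eps\searrow0$, the
sections $f_\eps$ are minimising for the functional that defines the barycentre
$\1_{\Omega_2}b$ of the points $\1_{\Omega_2}y_i$. Hence $f_\eps\to\1_{\Omega_2}b$, and
$\1_{\Omega_2}b\in\1_{\Omega_2}C$.
\end{proof}

\subsection{Consequences and sharpness}\label{ss:cons}
\begin{corollary}[Real, complex and Hilbert-valued $L^p$]\label{cor:hilbert}
Let $\mu$ be any measure and $H$ any Hilbert space. A non-empty set
$C\subseteq L^p(\mu;H)$ is a nonexpansive retract if and only if it is closed,
convex and median-stable.
\end{corollary}
\begin{proof}
If $\mu$ is $\sigma$-finite and $H$ is separable, this follows from Theorem
\ref{thm:main}, since every non-empty closed convex subset of $H$ is a nonexpansive
retract.

In general, by Proposition \ref{prop:bar}, we must show that a closed set is stable
under barycentres if and only if it is stable under convex combinations and
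medians. The smallest closed set that contains finitely many given functions and is
stable under either of these families of operations is separable. So it lies in
$L^p(\mu|_{\Omega'};H')$, with $\Omega'$ $\sigma$-finite and $H'\subseteq H$ a
separable closed subspace. The operations of this subspace agree with those of
$L^p(\mu;H)$, being defined pointwise. The first case therefore applies to this
smaller set, which is enough.
\end{proof}

In particular, let $C$ be a nonexpansive retract of $L^p(\mu;H)$ and let
$1<q<\infty$. If $C\cap L^q(\mu;H)$ is non-empty, then its closure in $L^q(\mu;H)$ is
a nonexpansive retract of that space. Indeed, it is convex and median-stable.

\begin{corollary}[Rigidity]\label{cor:rigid}
Assume \eqref{eq:star}, and suppose that $\dim X_t\geq2$ for a.e.\ $t$. Let
$C\subseteq Z$ have dense affine hull. Then $C$ is a nonexpansive retract if and
only if almost every $C_t$ is a nonexpansive retract of $X_t$ and
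\[
C=\big\{f\in Z\;\big|\;f(t)\in C_t\text{ for a.e.\ }t\big\}.
\]
This applies to complex $L^p(\mu)$, with affine hulls taken over $\R$.
\end{corollary}
\begin{proof}
We may assume that $0\in C$. Here $\overline V=Z$ and $\Omega_2=\Omega$, so necessity
follows from Theorem \ref{thm:main} and Proposition \ref{prop:structure}.
Conversely, a set of this form is closed and stable under barycentres.
\end{proof}

\begin{corollary}[Mixed norms]
Let $\mu$ be $\sigma$-finite, and let $L^q(\nu)$ be real and separable, where
$1<q<\infty$ and $q\notin\{2,p\}$. A non-empty set $C\subseteq L^p(\mu;L^q(\nu))$ is a
nonexpansive retract if and only if it is closed, convex and median-stable, and
almost every $C_t\subseteq L^q(\nu)$ is stable under the $\nu$-pointwise median of
real functions.
\end{corollary}
\begin{proof}
The range of a contractive projection on $L^q(\nu)$ is isometric to an $L^q$-space
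\cite{Ando,BL}, and $\ell^q_2$ is not isometric to $\ell^p_2$. Hence \eqref{eq:star}
holds. Combine Theorem \ref{thm:main} with Corollary \ref{cor:hilbert} for the
exponent $q$.
\end{proof}

The remaining cases $q=2$ and $q=p$ are covered by Corollary \ref{cor:hilbert}.
We finally show that \eqref{eq:star} is exactly the condition under which Theorem
\ref{thm:main} holds in Lebesgue--Bochner spaces over a non-trivial measure.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $X$ be separable and regular, with a contractively complemented subspace
isometric to $\ell^p_2$. Suppose that $\Omega$ contains two disjoint sets $B,B'$ of
finite positive measure. Then $L^p(\mu;X)$ has a contractively complemented plane
that is not median-stable.
\end{proposition}
\begin{proof}
Let $\xi,\eta\in X$ correspond to the standard basis of $\ell^p_2$. The subspace
$L^p(\mu;\ell^p_2)=L^p(\mu)\xi\oplus_pL^p(\mu)\eta$ is contractively complemented in
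$L^p(\mu;X)$. The vectors $k\coloneqq\1_{B\cup B'}\xi$ and $u\coloneqq\1_B\eta$ lie in
different summands. By the Hahn--Banach theorem in each summand, their span $L$ is
contractively complemented. However, $\1_{\{u\neq0\}}k\notin L$, so $L$ is not local.
By Proposition \ref{prop:medlocal}, it is not median-stable.
\end{proof}

Some spaces that fail \eqref{eq:star}, such as $X=L^p(\nu;H)$, are still covered by
our results after enlarging the measure space. This is not so for the Schatten
class $S^p$, and we leave that case open.

\begin{problem}
Describe the nonexpansive retracts of noncommutative $L^p$-spaces.
\end{problem}

\end{document}
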